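\documentclass{amsart}
\usepackage{amssymb,amsfonts}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\fO}{\mathcal{O}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\tH}{\tilde{H}}
\newcommand{\Lam}{\Lambda}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bpsi}{\bar\psi}
\newcommand{\eps}{\varepsilon}
\newcommand{\cc}{\varsigma}
\newcommand{\dia}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\type}{type}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\cyc}{cyc}

\newtheorem{thm}{Theorem}[section]
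\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\title[Eisenstein Hecke algebras of arbitrary tame level]{The Gorenstein defect of Eisenstein Hecke algebras of arbitrary tame level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the Cohen--Macaulay type of every Eisenstein component of Hida's Hecke algebra, for modular forms and for cusp forms, for all $p\ge5$ and all tame levels. The answer is given by mod $p$ Selmer groups of Dirichlet characters. In particular, it decides whether the component is Gorenstein.
\end{abstract}

\maketitle

\section{Introduction}

Wake \cite{wake} related the Gorenstein property of certain Eisenstein components of the $p$-adic Hecke algebra to the plus part of a class group. We treat all Eisenstein components, and we determine how far each one is from being Gorenstein. The statements require some notation, which is compared with that of \cite{wake} in section \ref{conventions}.

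\subsection{Notation}

Let $p\ge5$ be a prime, let $N$ be any positive integer prime to $p$, and let $S$ be the set of primes dividing $Np$. Let $G$ be the Galois group of the maximal extension of $\Q$ unramified outside $Np\infty$. Write $G_\ell$ for the absolute Galois group of $\Q_\ell$, $\cc$ for complex conjugation, $\kappa$ for the cyclotomic character and $\omega$ for the Teichm\"uller character. Let $\fO$ be the ring of integers of a sufficiently large finite extension of $\Q_p$, containing $\mu_{N\varphi(N)}$, with uniformizer $\pi$ and residue field $k$. Let $\Lam=\fO[[1+p\Z_p]]$.

Let $\fH'$ be Hida's ordinary Hecke algebra of tame level $N$ over $\fO$, generated by all the $T(n)$ and the diamond operators. Let $\m$ be an {\em Eisenstein} maximal ideal. This means that there are characters $\bpsi_1,\bpsi_2:G\to k^\times$ with
$$T(\ell)\equiv\bpsi_1(\ell)+\bpsi_2(\ell),\qquad \ell\dia\ell\equiv\bpsi_1\bpsi_2(\ell)\pmod\m\qquad(\ell\notin S).$$
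Let $\fH=\fH'_\m$, and let $\h$ be its cuspidal quotient, which may be zero. For an $\fH$-module $M$, put $\gen(M)=\dim_kM/\m M$. The Cohen--Macaulay type of $R=\fH$ or $\h$ is
$$\type(R)=\gen(\Hom_\Lam(R,\Lam)).$$
A nonzero $R$ is Gorenstein exactly when its type is $1$.

For $i=1,2$, let
$$\Sigma_i=\{\ell\in S:\ \bpsi_i\text{ is unramified at $\ell$ and }T(\ell)\equiv\bpsi_i(\ell)\bmod\m\}.$$
By ordinarity, we may number the characters so that $p\in\Sigma_1$. We call $\m$ {\em exceptional} if also $p\in\Sigma_2$. We call it the {\em Hasse ideal} if $\bpsi_1=1$, $\bpsi_2=\omega^{-1}$ and $\Sigma_1=S$. Put
$$\Sigma_0=\{\ell\in\Sigma_1\cap\Sigma_2:\ \ell\equiv1\bmod p\},\qquad s=\#\Sigma_0.$$
For $\{i,j\}=\{1,2\}$ and $Z\subset S$, put
$$h_i(Z)=\dim_k\ker\Big(H^1(G,\bpsi_i\bpsi_j^{-1})\to\prod_{\ell\in Z\cup(\Sigma_i\setminus\Sigma_j)}H^1(G_\ell,\bpsi_i\bpsi_j^{-1})\Big).$$
The numbers
$$h_i^-=h_i(\{p\}),\qquad h_i^+=h_j(\Sigma_0)+s-1$$
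take the place of the minus and plus parts of the class group. We use $h_2^\pm$ only when $\m$ is exceptional. Lemma \ref{plus} shows that $h_i^+\ge0$, and clearly $h_i^+=0$ forces $s\le1$. Finally, put
$$t_i=\begin{cases}h_i^-&\text{if }h_i^+>0,\\ h_i(\Sigma_0\cup\{p\})&\text{if $h_i^+=0$ and $s=1$},\\ 0&\text{if $h_i^+=0$ and $s=0$}.\end{cases}$$

\subsection{Statement of Results}

Let $\theta$ be an even character of $(\Z/Np\Z)^\times$ of order prime to $p$. Let $\m_\theta$ be the ideal with $\bpsi_1=1$, $\bpsi_2=\omega\theta^{-1}$ and $\Sigma_1=S$. For a character $\phi$ of order prime to $p$, let $A_\phi$ be the $\phi$-part of the $p$-class group of the field cut out by $\phi$. The following criterion is known.

\begin{thm}[Wake, Wake--Wang-Erickson]\label{known}
Suppose that $p\nmid\varphi(N)$, that $\theta$ is primitive, and that $\m=\m_\theta$ is neither exceptional nor the Hasse ideal. Then $\fH$ is Gorenstein if and only if $A_{\omega^{-1}\theta}=0$ or $A_\theta=0$.
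\end{thm}

Wake \cite{wake} proved necessity, and deduced sufficiency from a conjecture of Sharifi \cite{sharifi}. That assumption was removed in \cite{wwe}, which extends work of Ohta \cite{comp2} and Skinner--Wiles \cite{sw}. These papers use Iwasawa modules, which under these hypotheses vanish exactly when the groups $A_\phi$ do.

Our main result has no hypothesis on $N$ or on the Eisenstein ideal $\m$.

\begin{thm}\label{main}
\begin{enumerate}
\item Suppose that $\m$ is not exceptional. Then
$$\type(\h)=h_1^-,\qquad\type(\fH)=2^s+t_1+\delta,$$
where $\delta=1$ if $\m$ is the Hasse ideal and $s\ge1$, and $\delta=0$ otherwise.
\item Suppose that $\m$ is exceptional. Then
$$\type(\h)=1+h_1^-+h_2^-,\qquad\type(\fH)=2^{s+1}+t_1+t_2+\delta_1\delta_2,$$
where $\delta_i=0$ if $s=h_i^+=h_j^-=0$, and $\delta_i=1$ otherwise.
\end{enumerate}
In particular, $\fH$ is Gorenstein if and only if $\m$ is not exceptional, $s=0$, and $h_1^-h_1^+=0$.
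\end{thm}

\begin{rems}
In the setting of Theorem \ref{known}, Wake \cite{wake2} obtained conditional results that relate the size of the Gorenstein defect to Sharifi's conjecture. For weight two and squarefree level, see \cite{yoo,wwe2}.

For primitive exceptional characters, Betina, Dimitrov and Pozzi \cite{bdp} showed that $\fH$ is not Gorenstein. In that case, with $p\nmid\varphi(N)$, Maksoud \cite{maksoud} conjectured a criterion for $\h$ to be Gorenstein and proved it for quadratic characters. It agrees with the formula in (2).

We do not treat $p=2$ or $3$.
\end{rems}

For the ideals $\m_\theta$, the criterion takes the following form. Characters are evaluated here as primitive characters.

\begin{cor}\label{maincor}
Let $\m=\m_\theta$, with $N$ and $\theta$ arbitrary. Then $\fH$ is Gorenstein if and only if both of the following hold:
\begin{enumerate}
\item $\omega^{-1}\theta(\ell)\ne1$ for $\ell=p$ and for all primes $\ell\mid N$ with $\ell\equiv1\bmod p$.
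\item Either $A_{\omega^{-1}\theta}=0$, or else $A_\theta=0$ and $\theta(\ell)\ne1$ for all $\ell\in S$.
\end{enumerate}
\end{cor}
\begin{proof}
Condition (1) says that $\m$ is not exceptional and $s=0$. Assume it. Then $h_1^-$ counts the everywhere unramified classes, so it vanishes exactly when $A_{\omega^{-1}\theta}$ does. If $\theta=1$, this group is zero by Herbrand's theorem.

If $\theta\ne1$, use the Euler characteristic formula $h_1^+=\dim H^2(G,\bpsi_2)$. By Poitou--Tate duality, this is the number of $\ell\in S$ with $\theta(\ell)=1$, plus the dimension of the space of classes in $H^1(G,k(\theta))$ that are trivial at all $\ell\in S$. When the first number is zero, this space is dual to $A_\theta\otimes k$.
\end{proof}

\begin{rem}
Take $p=37$, $N=11$ and $\theta=\omega^6$. Then $A_{\omega^5}\ne0$ and $\theta(11)=1$, so $\fH$ is not Gorenstein although $A_\theta=0$. Thus Theorem \ref{known} is false for imprimitive $\theta$.

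The type of $\fH$ is unbounded for every $p$. Indeed, if $\theta=1$ and $N$ is a product of $s$ distinct primes congruent to $1$ modulo $p$, then it is at least $2^s$.
\end{rem}

\subsection{Outline of the proof}

As in \cite{wake}, we find the dualizing modules inside the homology of modular curves. Let $H$ be the homology of the closed curves, $\tH$ the homology relative to the cusps, and $\cC=\tH/H$. We have to count the generators of $\cC$ and of $H$, and to find the kernel of $H/\m H\to\tH/\m\tH$.

In section 2, we pass to a nebentypus that is ramified at every prime $\ell\mid N$ with $\ell\equiv1\bmod p$. This does not change numbers of generators, and it splits $\cC$ into cyclic modules with explicit relations. In section 3, we apply the main conjecture to two Selmer complexes. In section 4, we identify an Eisenstein quotient of $H$ with a Selmer module, and we evaluate the relations of $\cC$ in it by means of cyclotomic units. Section 5 proves two lemmas needed for this.

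The identification is a version of Sharifi's map $\Upsilon$. It is injective by the Fitting ideal argument of Mazur--Wiles and Ohta. Its surjectivity amounts to the absence of certain subgroups of multiplicative type in $J_1(Np)$, which Ohta \cite{mu} proved in some cases by a method of Vatsal. We deduce it from the unbounded denominators theorem \cite{cdt}. We recall this use of \cite{cdt} being suggested informally in connection with Stevens's conjecture, and do not claim the idea as new.

The appearance of cyclotomic units in the extension class of $\tH$ is due to Fukaya and Kato \cite[Theorem 9.6.3]{fk}. Equivariant constructions of $\Upsilon$ and of such classes are described in \cite{lens}. We prove the version that we need.

\subsection{Remarks on the Notation}\label{conventions}

Our model of $X_1(Np^r)$ classifies elliptic curves with a point of order $Np^r$, so the cusp $0$ is rational. We use homology with the covariant operators $T(n)$. Our $H$ and $\tH$ are therefore the modules $H(1)$ and $\tH(1)$ of \cite{fk,wake}, with their dual Hecke operators, and our diamond operators are the inverses of theirs. Frobenius elements are arithmetic. We fix embeddings of $\overline\Q$ into $\C$ and $\C_p$.

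\section{Galois Actions}

This section collects the facts that we need about the Galois action on homology. Its goal is the presentation of the module of cusps in Proposition \ref{cusps}.

\subsection{} Put $X_r=X_1(Np^r)$, $Y_r=Y_1(Np^r)$ and $\Lam_r=\fO[(1+p\Z_p)/(1+p^r\Z_p)]$. Let $H_r$, $\tH_r$ and $\cC_r$ be the $\m$-components of $H_1(X_r,\fO)$, $H_1(X_r,\text{cusps},\fO)$ and $\fO[\text{cusps}]$. Since $T(p)$ multiplies degrees by $p$, the divisors in $\cC_r$ have degree zero. In the inverse limit we get an exact sequence of $\fH[G]$-modules
$$0\to H\to\tH\to\cC\to0.$$
Let $M_\Lam$ and $S_\Lam$ be the $\m$-components of the modules of ordinary $\Lam$-adic modular forms and cusp forms. Put $\det=\kappa\dia{\ }:G\to\fH^\times$. If $\ell\in S$ and $T(\ell)\notin\m$, let $\mu_\ell$ be the unramified character of $G_\ell$ that sends Frobenius to $T(\ell)$, and put $\lambda_\ell=\det\cdot\mu_\ell^{-1}$.

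\begin{thm}[Hida, Ohta]\label{ohta}
\begin{enumerate}
\item The modules $\fH,\h,H,\tH,M_\Lam,S_\Lam$ are finite and free over $\Lam$. We have $H\otimes_\Lam\Lam_r=H_r$, $\tH\otimes_\Lam\Lam_r=\tH_r$ and $S_\Lam\cong\Hom_\Lam(\h,\Lam)$.
\item There is a $v\in H$ such that $G_p$ acts on $\h v$ by $\lambda_p$ and on $\tH/\h v$ by $\mu_p$. As $\fH$-modules, $H/\h v\cong S_\Lam$ and $\tH/\h v\cong M_\Lam$.
\end{enumerate}
These statements also hold over $\Z_p$ and before localization at $\m$.
\end{thm}

See \cite{hida,es,ord2}, and \cite[\S1]{fk} for our model. They hold for every $N$ prime to $p$.

\subsection{} For a $G$-module $M$, let $M^{(i)}$ be the part on which $\cc$ acts by the sign $\bpsi_i(\cc)$. The two signs are opposite. Both $H^{(1)}$ and $H^{(2)}$ are faithful $\h$-modules. Write the action on $\tH^{(1)}\oplus\tH^{(2)}$ as
$$\rho(\sigma)=\begin{pmatrix}a(\sigma)&b(\sigma)\\c(\sigma)&d(\sigma)\end{pmatrix},$$
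and write $v=v_1+v_2$ with $v_i\in H^{(i)}$.

The operator $\tr(\sigma)=\rho(\sigma)+\det(\sigma)\rho(\sigma)^{-1}$ equals $T(\ell)$ on a Frobenius at $\ell\notin S$, so it lies in $\fH$ for all $\sigma$. From its definition,
$$\rho(\sigma)\rho(\cc)+\rho(\cc)\rho(\sigma)=\tr(\sigma\cc)+\tr(\sigma)\rho(\cc).$$
Hence $a(\sigma)$ and $d(\sigma)$ are the elements $\frac12(\tr(\sigma)\pm\tr(\sigma\cc))$ of $\fH$. They reduce to $\bpsi_1(\sigma)$ and $\bpsi_2(\sigma)$.

\subsection{}\label{explicit} The cusps $u/w$ of $X_r$ correspond to the pairs $\pm(u,w)$ with $w\in\Z/Np^r\Z$ and $u\in(\Z/(w,Np^r))^\times$. Such a pair has a component at each $\ell\in S$. Let $\ell^{r_\ell}$ exactly divide $Np^r$, and call $\min(\mathrm{ord}_\ell w,r_\ell)$ the {\em depth} at $\ell$. The $\ell$-components of depth $j$ form the set $(\Z/\ell^j)^\times\times(\Z/\ell^{r_\ell-j})^\times$.

For $t\in(\Z/Np^r)^\times$, put $A_t(u,w)=(t^{-1}u,w)$ and $D_t(u,w)=(u,tw)$. Then $G$ acts through $A$, we have $\dia t=A_tD_t$, and $T(\ell)=A_\ell+\ell D_\ell$ for $\ell\notin S$. For $\ell\in S$, let $A_\ell$ and $D_\ell$ act on the components away from $\ell$. Displaying only the $\ell$-component, the formula $T(\ell)[x]=\sum_i[(x+i)/\ell]$ reads
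\begin{equation}\label{Ul}
T(\ell)(u,w)=\begin{cases}A_\ell(u,w)+D_\ell\sum_{u'\in(\Z/\ell)^\times}(u',\ell w)&\text{in depth }0,\\ D_\ell\sum_{i\bmod\ell}(u+iw,\ell w)&\text{otherwise.}\end{cases}
\end{equation}
So the filtration by depth is stable. On its graded pieces, $T(\ell)$ acts by $A_\ell$ in depth $0$, by $\ell D_\ell$ in depth $r_\ell$, and by $0$ in between.

On $\cC^{(1)}$, the characters $A$ and $\omega D$ reduce to $\bpsi_1$ and $\bpsi_2$. Let $f_{i,\ell}$ be the larger of $1$ and the conductor exponent of $\bpsi_i$ at $\ell$. The depths $j$ at $\ell$ that contribute to $\cC^{(1)}$ are then
\begin{equation}\label{depths}
\begin{cases}j=0&\text{if }\ell\in\Sigma_1,\\ j=r_\ell&\text{if }\ell\in\Sigma_2\setminus\{p\},\\ f_{1,\ell}\le j\le r_\ell-f_{2,\ell}&\text{if }T(\ell)\in\m.\end{cases}
\end{equation}
For $\cC^{(2)}$ the indices are exchanged, so $\cC^{(2)}=0$ unless $\m$ is exceptional. Put $n_\ell=r_\ell+1-f_{1,\ell}-f_{2,\ell}$.

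\begin{lem}\label{local}
Let $\ell\in S$. If $T(\ell)\in\m$, then $n_\ell\ge1$ and $T(\ell)^{n_\ell}=0$ in $\fH$. Otherwise $\ell\in\Sigma_1\cup\Sigma_2$, and on $\tH$ we have
\begin{equation}\label{rel}
(\rho(\sigma)-\lambda_\ell(\sigma))(\rho(\tau)-\mu_\ell(\tau))=0\qquad(\sigma,\tau\in G_\ell).
\end{equation}
\end{lem}
\begin{proof}
For $\ell=p$, use Theorem \ref{ohta}. Let $\ell\ne p$. By the Manin--Drinfeld theorem, we may treat $\cC_r$ and $H_r\otimes\overline\Q_p$ separately. For $\cC_r$, use \eqref{depths} and note that $G_\ell$ acts by $\mu_\ell$ in depth $0$ and by $\lambda_\ell$ in depth $r_\ell$.

Let $f$ be a newform contributing to $H_r$, and let $P(X)$ be the characteristic polynomial of Frobenius on the inertia coinvariants of $\rho_f$ at $\ell$. Its roots are $p$-adic units. The Swan conductor of $\rho_f$ is that of its reduction. By local-global compatibility \cite{carayol}, the exponent of $\ell$ in the level of $f$ is therefore $f_{1,\ell}+f_{2,\ell}-\deg P$. The theory of oldforms now shows that $X^{n_\ell}P(X)$ kills $T(\ell)$ on the $f$-part. This proves the claims when $T(\ell)\in\m$.

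Otherwise $P(T(\ell))=0$. If $\deg P=2$, then $\rho_f$ is unramified and \eqref{rel} follows from the Cayley--Hamilton theorem. If $\deg P=1$, then $\rho_f|_{G_\ell}$ has a quotient $\mu_\ell$ with kernel $\lambda_\ell$. In both cases $\mu_\ell$ reduces to one of the $\bpsi_i$.
\end{proof}

\subsection{}\label{generic} Let $\Delta=\prod_{\ell\mid N}\Delta_\ell$ be the Sylow $p$-subgroup of $(\Z/N\Z)^\times$, acting by diamond operators.

\begin{lem}\label{free}
The modules $\tH$ and $\cC$ are free over $\Lam[\Delta]$.
\end{lem}
\begin{proof}
For $\cC$, this is visible from section \ref{explicit}. For $\tH$, it suffices by Theorem \ref{ohta} to show that $\tH_r$ is cohomologically trivial for $\Delta$. As $p\ge5$, the group $\Delta$ acts freely on the open surface $Y_r(\C)$. Hence there are Hecke equivariant isomorphisms
$$\hat H^i(\Delta,H^1(Y_r,\fO))\cong\hat H^{i+2}(\Delta,H^0(Y_r,\fO)).$$
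The Hecke operator at $p$ acts on $H^0$ by $p$, so the ordinary parts of these groups vanish. Now use Poincar\'e duality.
\end{proof}

Fix a character $\eps:\Delta\to\fO^\times$ that is nontrivial on every nontrivial $\Delta_\ell$. Put $M_\eps=M\otimes_{\fO[\Delta],\eps}\fO$, so that $M_\eps/\m M_\eps=M/\m M$. By Lemma \ref{free},
$$0\to H_\eps\to\tH_\eps\to\cC_\eps\to0$$
is an exact sequence of free $\Lam$-modules.

Let $\ell\in\Sigma_0$. A newform contributing to $\tH_{r,\eps}$ has nebentypus ramified at $\ell$ and has $a_\ell\ne0$, so its representation of $G_\ell$ is a sum of two characters. Therefore {\em the two factors in \eqref{rel} commute on $\tH_\eps$}.

For $J\subset\Sigma_0$, put $\Sigma_J=J\cup(\Sigma_2\setminus\Sigma_1)$. For $\ell\in\Sigma_1$, let $(\mu_\ell^J,\lambda_\ell^J)$ be $(\lambda_\ell,\mu_\ell)$ if $\ell\in J$, and $(\mu_\ell,\lambda_\ell)$ if not. Let $\T$ be the image of $\fH$ in $\mathrm{End}(\tH^{(1)}_\eps)$. Let $\I_J\subset\T$ be the ideal generated by the elements
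\begin{equation}\label{IJ}
\begin{aligned}&b(\sigma)c(\tau)=a(\sigma\tau)-a(\sigma)a(\tau)&&(\sigma,\tau\in G),\\ &a(\sigma)-\mu^J_\ell(\sigma)&&(\ell\in\Sigma_0\cup\{p\},\ \sigma\in G_\ell).\end{aligned}
\end{equation}
Let $\bc_J\in\cC^{(1)}_\eps$ be the image of a point of $\mathbb P^1(\Q)$ that has depth $0$ at the primes of $\Sigma_1\setminus J$, depth $r_\ell$ at those of $\Sigma_J$, and depth $f_{1,\ell}$ at the other primes of $S$.

\begin{prop}\label{cusps}
The elements $\bc_J$ define an isomorphism $\bigoplus_{J\subset\Sigma_0}\T/\I_J\cong\cC^{(1)}_\eps$.
\end{prop}
\begin{proof}
Put $\Sigma'=(\Sigma_1\cap\Sigma_2)\setminus(\Sigma_0\cup\{p\})$. By \eqref{depths}, the $\Lam$-rank of $\cC_\eps^{(1)}$ is $2^sR$, where
$$R=2^{\#\Sigma'}\prod_{\ell\in S,\ T(\ell)\in\m}n_\ell\,\#\Delta_\ell.$$

We first show that the $\bc_J$ generate. The operators $A_t$ and $D_t$ act through $\T$, and they are transitive on the cusps of given depths. If $T(\ell)\in\m$, then \eqref{Ul} maps each contributing depth onto the next. If $\ell\in\Sigma'$, then $T(\ell)^{r_\ell-1}(T(\ell)-A_\ell)$ sends a cusp of depth $0$ to a sum of $\varphi(\ell^{r_\ell})$ cusps of depth $r_\ell$. These have the same image in $\cC^{(1)}$, and $p\nmid\varphi(\ell^{r_\ell})$. So all contributing depths are reached.

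Next we show that $\I_J\bc_J=0$. On $\cC$ we have $b=c=0$, and $G_p$ acts by $\mu_p$. For $\ell\in\Sigma_0$, inertia acts on $\bc_J$ by $\mu_\ell^J$. By the choice of $\eps$, there is an inertia element $\tau$ such that $\mu_\ell^J(\tau)-\lambda_\ell^J(\tau)$ is a nonzero element of $\fO$. By \eqref{rel} it kills $(a(\sigma)-\mu^J_\ell(\sigma))\bc_J$, which is therefore zero.

It remains to show that $\T/\I_J$ is spanned by $R$ elements over $\Lam$. In this ring, $a$ is a character unramified at $p$, and $\tr=a+\det\cdot a^{-1}$. Thus $a$ is the Teichm\"uller lift of $\bpsi_1$ times a character of $\Delta$, and the ring is generated over $\Lam$ by $a(\Delta)$ and the $T(\ell)$ with $\ell\in S$. For $\ell\in\Sigma_1\cup\Sigma_2$, the upper left entry of \eqref{rel} gives
$$(a(\sigma)-\lambda_\ell(\sigma))(a(\tau)-\mu_\ell(\tau))=0.$$
If $\ell$ lies in only one of $\Sigma_1$ and $\Sigma_2$, one factor can be made a unit. Then $a|_{G_\ell}$ is $\mu_\ell$ or $\lambda_\ell$, as it is by definition for $\ell\in\Sigma_0\cup\{p\}$. For all these primes, $a(\Delta_\ell)\subset\fO$ and $T(\ell)\in\Lam[a(\Delta)]$. If $\ell\in\Sigma'$, then $\Delta_\ell=1$ and $T(\ell)$ satisfies a monic quadratic equation over $\Lam[a(\Delta)]$. For the remaining primes, $T(\ell)^{n_\ell}=0$. This gives the bound $R$.
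\end{proof}

\section{Selmer complexes}

Here we lift $\bpsi_1$ and $\bpsi_2$ to $\Lam$, and use the main conjecture to describe the complexes that compute $h_1^-$ and $h_1^+$. Call $\m$ {\em degenerate} if it is the Hasse ideal and $s=0$.

\subsection{}\label{chars} Fix $J\subset\Sigma_0$. The diamond operators act on $\tH_\eps$ by a character $\dia{\ }_\eps:\hat\Z^\times\to\Lam^\times$. Define a Dirichlet character $\eta_1$ and its modulus $N_1\mid N$ by the following components at $\ell\in S$:
\begin{itemize}
\item the trivial character modulo $1$, if $\ell\in\Sigma_1\setminus J$;
\item the component of $\dia{\ }_\eps$, modulo $\ell^{r_\ell}$, if $\ell\in\Sigma_J$;
\item the Teichm\"uller lift of the component of $\bpsi_1$, modulo $\ell^{f_{1,\ell}}$, otherwise.
\end{itemize}
Put $\eta_2=\dia{\ }_\eps\eta_1^{-1}$. By Lemma \ref{local}, its image in $\Lam_r$ is defined modulo $N_2=Np^r/N_1$. We set $\eta_i(\ell)=0$ if $\ell\mid N_i$. The primes of $S$ that do not divide $N_2$ are those of $\Sigma_J$. Put
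$$\psi_1=\eta_1,\qquad\psi_2=\kappa\eta_2,\qquad\eta=\eta_2\eta_1^{-1},\qquad\chi=\psi_1\psi_2^{-1}=(\kappa\eta)^{-1}.$$
Then $\psi_i$ lifts $\bpsi_i$. Let $U$ be the set of primes $\ell\mid N$ at which $\eta$ is unramified; for these, $\eta(\ell)$ denotes the value on Frobenius. By the choice of $\eps$,
\begin{equation}\label{U}
\ell\not\equiv1\bmod p\qquad\text{for all }\ell\in U\cap(\Sigma_1\cup\Sigma_2).
\end{equation}

Let $\cL\in\Frac(\Lam)$ be the Kubota--Leopoldt function whose value at a finite order character $\alpha$ of $1+p\Z_p$ is the primitive value $L(-1,\alpha\circ\eta)$ with its Euler factor at $p$ removed. Put
$$\xi=\cL\prod_{\ell\in U,\ \ell\mid N_1}(1-\ell^2\eta(\ell)).$$
Let $N'$ be the largest divisor of $N$ prime to $U\cap\Sigma_J$, and put $\zeta_n=e^{2\pi i/n}$. The Kummer classes of
$$z_r=\sum_{t\in(\Z/N'p^r)^\times}(1-\zeta_{N'p^r}^t)\otimes\eta(t)\ \in\ (\Q^{ab})^\times\otimes\Lam_r$$
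define an element $z\in H^1(G,\Lam(\chi^{-1}))$.

\subsection{} For $Z\subset S$ and a $G$-module $M$, put
$$R\Gamma_Z(M)=\mathrm{Cone}\Big(R\Gamma(G,M)\to\bigoplus_{\ell\in Z}R\Gamma(G_\ell,M)\Big)[-1].$$
Let $\phi=\chi^{\pm1}$ and let $B$ be a finitely generated $\Lam$-module. Since $\phi(\cc)=-1$, the group $H^1_Z(B(\phi))$ consists of the tuples $(\beta,(\beta_\ell)_{\ell\in Z})$ in which $\beta$ is a cocycle with $\beta(\cc)=0$, and $\beta_\ell\in B$ satisfies $\beta|_{G_\ell}=(\phi-1)\beta_\ell$.

The complex $R\Gamma_Z(\Lam(\phi))$ is perfect, and its derived tensor product with $B$ is $R\Gamma_Z(B(\phi))$. Suppose that $Z\ne S$, or that $\phi$ does not reduce to $\omega$. By Poitou--Tate duality, $H^i_Z(k(\phi))$ then vanishes for $i\ne1,2$. So $R\Gamma_Z(\Lam(\phi))$ is represented by a complex $\Lam^{m}\to\Lam^{m'}$, in degrees $1$ and $2$, whose differential is zero over $k$. The Euler characteristic formulas give $m=m'$ if $p\in Z$, and $m=m'+1$ if not.

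Write $\ch$ for the characteristic ideal. For a complex $C$ with torsion cohomology, put $\ch(C)=\prod_i\ch(H^i(C))^{(-1)^i}$. We need the main conjecture for characters whose order may be divisible by $p$.

\begin{thm}\label{mc}
\begin{enumerate}
\item The complex $R\Gamma_S(\Lam(\chi))$ has torsion cohomology, and its characteristic ideal is generated by $\cL\prod_{\ell\in U}(1-\ell\eta(\ell))$.
\item The module $H^2(G,\Lam(\chi^{-1}))$ is torsion, $H^1(G,\Lam(\chi^{-1}))$ is free of rank one, and
$$\ch\big(H^2(G,\Lam(\chi^{-1}))\big)\cdot H^1(G,\Lam(\chi^{-1}))=\Lam\prod_{\ell\in U\cap\Sigma_J}(1-\eta(\ell))\,z.$$
\item The function $\cL$ is a unit at the prime $(\pi)$.
\end{enumerate}
\end{thm}

Parts (1) and (2) follow by twisting and base change from the equivariant form \cite[Theorem 6.1]{bg} of the theorem of Mazur and Wiles \cite{mw}; see also \cite{hk}. Part (3) is \cite{fw}.

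For $\ell\mid N$, the local complex has torsion cohomology and no $H^0$, and
\begin{equation}\label{euler}
\ch R\Gamma(G_\ell,\Lam(\phi))=\Big(\frac{1-\ell^{-1}\phi(\ell)}{1-\phi(\ell)}\Big)\qquad\text{if }\ell\in U.
\end{equation}
If $\ell\notin U$, its cohomology is finite.

\subsection{} Put $Z_1=\{p\}\cup(\Sigma_1\setminus\Sigma_2)$ and $Z_2=\Sigma_0\cup(\Sigma_2\setminus\Sigma_1)$.

\begin{lem}\label{minus}
If $\m$ is not degenerate, then $R\Gamma_{Z_1}(\Lam(\chi))$ is represented by a square matrix $\mathbf M$ with $(\det\mathbf M)=(\xi)$. In particular $\xi\in\Lam$. Moreover $\pi\nmid\xi$.
\end{lem}
\begin{proof}
If $Z_1=S$ and $\chi$ reduces to $\omega$, then $\m$ is degenerate. So the matrix exists. By Theorem \ref{mc}(1) and \eqref{euler}, its determinant is a unit times
$$\cL\prod_{\ell\in U\cap Z_1}(1-\ell\eta(\ell))\prod_{\ell\in U\setminus Z_1}(1-\ell^2\eta(\ell)).$$
The first product is a unit, because $\bpsi_1(\ell)\ne\bpsi_2(\ell)$ for its primes. No prime of $Z_1$ divides $N_1$. A prime of $U\setminus Z_1$ that does not divide $N_1$ lies in $\Sigma_1\cap\Sigma_2$. Its factor reduces to $1-\ell$, which is a unit by \eqref{U}. What remains is $\xi$. The last claim follows from Theorem \ref{mc}(3).
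\end{proof}

\begin{lem}\label{plus}
We have $\dim H^1_{Z_2}(k(\chi^{-1}))=h_1^++1\ge1$. The class $z$ lifts to a tuple $(z,(z_\ell)_{\ell\in Z_2})$ in $H^1_{Z_2}(\Lam(\chi^{-1}))$. The reduction of this tuple to $k$ is nonzero if and only if $h_1^+=0$.
\end{lem}
\begin{proof}
The primes of $Z_2$ at which $k(\chi^{-1})$ has local invariants are those of $\Sigma_0$. This gives the dimension. Since $p\notin Z_2$, the complex has the form $\Lam^{n+1}\to\Lam^n$ with $n=h_1^+$.

Write $H^i_{Z_2}$ for its cohomology. Then $H^2_{Z_2}$ is torsion, and $H^1_{Z_2}$ embeds in $H^1(G,\Lam(\chi^{-1}))$. As $\Lam$ is factorial, $H^1_{Z_2}$ is free of rank one, and $\ch(H^2_{Z_2})H^1_{Z_2}$ is generated by the vector of signed maximal minors of the differential.

By \eqref{U}, we have $U\cap Z_2=U\cap\Sigma_J\subset\Sigma_2\setminus\Sigma_1$. At these primes, the ideal \eqref{euler} for $\phi=\chi^{-1}$ is $(1-\eta(\ell))$. The long exact sequence and Theorem \ref{mc}(2) now give
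$$\ch(H^2_{Z_2})H^1_{Z_2}=\Lam z.$$
So $z$ is a unit times the vector of minors. This vector is nonzero over $k$ exactly when $n=0$.
\end{proof}

\section{Counting generators}

We now compare homology with the complexes of section 3, and deduce Theorem \ref{main}.

\subsection{} We need two lemmas, whose proofs are postponed to section 5.

\begin{lem}\label{cyclic}
The element $v$ generates $H$ as an $\h[G]$-module.
\end{lem}

\begin{lem}\label{siegel}
Suppose that $\m$ is not degenerate, and fix $J\subset\Sigma_0$. There is a $\Lam$-algebra map $E:\fH\to\Lam$ with $E(\dia t)=\dia t_\eps$ and $E(T(\ell))=\eta_1(\ell)+\ell\eta_2(\ell)$ for all primes $\ell$. For each $r$, there is an $E$-linear surjection $e_r:H\to\Lam_r/\xi$ with the following properties.
\begin{enumerate}
\item It kills $H^{(1)}$ and every $c(\sigma)H^{(1)}$.
\item If $\tilde\bc\in\tH^{(1)}_\eps$ lifts $\bc_J$, then the cocycle $\sigma\mapsto\psi_1(\sigma)^{-1}e_r(c(\sigma)\tilde\bc)$ represents a unit multiple of the image of $z$.
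\end{enumerate}
\end{lem}

Assume until section \ref{end} that $\m$ is not degenerate. Note that $E(a)=\psi_1$ and $E(d)=\psi_2$. For $\ell\in\Sigma_1$, we have $E(\mu^J_\ell)=\psi_1$ and $E(\lambda_\ell^J)=\psi_2$ on $G_\ell$.

By Lemma \ref{cyclic}, the module $\big(H^{(2)}/\sum_\sigma c(\sigma)H^{(1)}\big)\otimes_{\fH,E}\Lam/\xi$ is generated by $v_2$. It surjects onto every $\Lam_r/\xi$, so it is free over $\Lam/\xi$. We obtain an $E$-linear map
$$e:H\to\Lam/\xi,\qquad e(v_2)=1,$$
and each $e_r$ is a unit multiple of its reduction. Represent $z$ by the cocycle that vanishes at $\cc$. By compactness of $\Lam^\times$, we may scale $z$ by a unit so that
\begin{equation}\label{nu}
e(c(\sigma)\tilde\bc)=\psi_1(\sigma)z(\sigma)\bmod\xi\qquad(\sigma\in G).
\end{equation}

\subsection{} Put $P=H^{(1)}\otimes_{\fH,E}\Lam$ and $\beta(\sigma)=\psi_2(\sigma)^{-1}b(\sigma)v_2\in P$.

\begin{prop}\label{upsilon}
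The module $P$ is killed by $\xi$ and has no $p$-torsion. The function $\beta$ extends to a tuple in $H^1_{Z_1}(P(\chi))$ with $\beta_p=-v_1$. This tuple induces an isomorphism
$$\Hom_k(H^{(1)}/\m H^{(1)},k)\cong H^1_{Z_1}(k(\chi)).$$
\end{prop}
\begin{proof}
The rule $b(\sigma\tau)=a(\sigma)b(\tau)+b(\sigma)d(\tau)$ shows that $\beta$ is a cocycle, and $\beta(\cc)=0$. For $\sigma\in G_p$, the equation $\rho(\sigma)v=\lambda_p(\sigma)v$ gives $\beta(\sigma)=(1-\chi(\sigma))v_1$. For $\ell\in\Sigma_1\setminus\Sigma_2$, the upper right entry of \eqref{rel} gives
$$(\chi(\sigma)-1)\beta(\tau)=(\chi(\tau)-1)\beta(\sigma)\qquad(\sigma,\tau\in G_\ell).$$
Some $\chi(\sigma)-1$ is a unit, so $\beta|_{G_\ell}$ is a coboundary. This constructs the tuple.

Let $\mathcal X$ be the cokernel of the transpose $\mathbf M^t$. Then $H^1_{Z_1}(B(\chi))=\Hom_\Lam(\mathcal X,B)$, functorially in $B$, so the tuple corresponds to a map $\Upsilon:\mathcal X\to P$. The tuple vanishes in the cokernel of $\Upsilon$. By Lemma \ref{cyclic}, $P$ is generated by $v_1$ and the values of $\beta$. Hence $\Upsilon$ is surjective.

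Since $e$ is surjective, $E\bmod\xi$ factors through $\h$. Since $H^{(1)}$ is faithful, its Fitting ideal over $\h$ is zero. By base change, $\mathrm{Fitt}_\Lam(P)\subset(\xi)=(\det\mathbf M)$. Suppose that a vector $w$ represents an element of $\ker\Upsilon$. Replacing any column of $\mathbf M^t$ by $w$ gives a determinant in $\mathrm{Fitt}_\Lam(P)$. By Cramer's rule, $w$ is in the image of $\mathbf M^t$. Thus $\Upsilon$ is an isomorphism, and the claims follow from Lemma \ref{minus}.
\end{proof}

If $\m$ is not exceptional, $H^1_{Z_1}(k(\chi))$ has dimension $h_1^-$. If $\m$ is exceptional, its cocycles vanish on $G_p$ and the entry at $p$ is arbitrary. The dimension is then $h_1^-+1$, and $v_1$ is not in the span of the $b(\sigma)v_2$ modulo $\m$.

\begin{prop}\label{kernel}
Let $K$ be the kernel of $H^{(1)}/\m H^{(1)}\to\tH^{(1)}/\m\tH^{(1)}$.
\begin{enumerate}
\item If $h_1^+>0$, then $K=0$.
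\item If $h_1^+=0$ and $\Sigma_0=\{\ell\}$, then $K$ is spanned by the $b(\sigma)v_2$ with $\sigma\in G_\ell$.
\item If $h_1^+=s=0$, then $K$ is the whole space, unless $\m$ is exceptional and $h_2^->0$. In that case it is spanned by the $b(\sigma)v_2$ with $\sigma\in G$.
\end{enumerate}
\end{prop}
\begin{proof}
By Proposition \ref{cusps}, $K$ is spanned by the images of the modules $\I_J\tilde\bc\subset H^{(1)}_\eps$, as $J$ varies. Fix $J$. We apply each generator \eqref{IJ} to $\tilde\bc$ and compute the result in $P$.

For $w\in H^{(2)}$, we have $b(\sigma)w=e(w)b(\sigma)v_2$ in $P$, because $\xi$ and the elements $b(\sigma)c(\tau)$ kill $P$. By \eqref{nu},
\begin{equation}\label{k1}
b(\sigma)c(\tau)\tilde\bc=\psi_1(\tau)z(\tau)\,b(\sigma)v_2\qquad(\sigma,\tau\in G).
\end{equation}

For $\sigma\in G_p$, Theorem \ref{ohta} gives $(\rho(\sigma)-\mu_p(\sigma))\tilde\bc=tv$ with $t\in\h$. The second component shows that $e(c(\sigma)\tilde\bc)$ is the image of $t$ in $\Lam/\xi$. The first component then gives
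\begin{equation}\label{k2}
(a(\sigma)-\mu_p(\sigma))\tilde\bc=\psi_1(\sigma)z(\sigma)\,v_1\qquad(\sigma\in G_p).
\end{equation}

Let $\ell\in\Sigma_0$ and $\sigma,\tau\in G_\ell$. The factors of \eqref{rel} commute on $\tH_\eps$, so
$$(a(\tau)-\lambda^J_\ell(\tau))(a(\sigma)-\mu^J_\ell(\sigma))=-b(\sigma)c(\tau).$$
Apply this to $\tilde\bc$, and use \eqref{k1} and $z(\tau)=(\chi(\tau)^{-1}-1)z_\ell$. Both sides acquire the factor $\psi_1(\tau)-\psi_2(\tau)$. For a suitable inertia element $\tau$, this factor is a nonzero element of $\fO$. As $P$ has no $p$-torsion, we may cancel it to get
\begin{equation}\label{k3}
(a(\sigma)-\mu^J_\ell(\sigma))\tilde\bc=z_\ell\,b(\sigma)v_2\qquad(\sigma\in G_\ell).
\end{equation}

Now reduce \eqref{k1}--\eqref{k3} to $k$ and apply Lemma \ref{plus}. If $h_1^+>0$, then $z$ and all the $z_\ell$ reduce to zero. This proves (1).

Otherwise the reduced tuple spans the line $H^1_{Z_2}(k(\chi^{-1}))$. If $\Sigma_0=\{\ell\}$, this line is $H^0(G_\ell,k)$. So $z$ reduces to zero and $z_\ell$ is a unit, which proves (2).

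If $s=0$, the reduction of $z$ is nonzero, so $K$ contains all the $b(\sigma)v_2$. If $\m$ is not exceptional, these span the whole space. If it is exceptional, then $v_1\in K$ exactly when the reduction of $z$ is nonzero on $G_p$, that is, when $h_2^-=0$.
\end{proof}

\subsection{} It remains to compare $M_\Lam$ with the dualizing module of $\fH$.

\begin{lem}\label{hasse}
We have $\type(\fH)=\gen(M_\Lam)+1$ if $\m$ is the Hasse ideal (with $s\ge1$), and $\type(\fH)=\gen(M_\Lam)$ if $\m$ is not the Hasse ideal.
\end{lem}
\begin{proof}
Let $M\subset\Lam[[q]]$ be the module of all ordinary $\Lam$-adic forms of tame level $N$. Let $M'$ be the set of $f\in M\otimes\Frac(\Lam)$ with $a_1(Tf)\in\Lam$ for all $T\in\fH'$. Then $M'\cong\Hom_\Lam(\fH',\Lam)$ and $M=\{f\in M':a_0(f)\in\Lam\}$.

Put $\vartheta=(1+p)^2[1+p]-1$. Let $f\in M'$, and write $a_0(f)=\alpha/\alpha'$ with $\alpha,\alpha'\in\Lam$. Let $\mathfrak a$ be an open ideal containing $\alpha'$. Then $\alpha'f\bmod\mathfrak a$ is a $p$-adic modular function over $\Lam/\mathfrak a$ in the sense of Katz \cite{katz}, on which $1+p$ acts by $\vartheta+1$. By the $q$-expansion principle it is the constant $\alpha$, on which the action is trivial. So $\vartheta\alpha\in\mathfrak a$ for every such $\mathfrak a$, and hence $\vartheta a_0(f)\in\Lam$.

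The $\Lam$-adic Eisenstein series $\mathcal E$ of tame level one and character $\omega^{-2}$ has constant term in $\vartheta^{-1}\Lam^\times$, by the pole of the $p$-adic zeta function. Therefore $\mathcal E$ generates $M'/M\cong\Lam/\vartheta$. The $T(\ell)$ with $\ell\in S$ preserve constant terms, so $M'/M$ is supported at the Hasse ideal. This settles the second case.

In the first case $\Delta\ne1$. The characters $\lambda_p$ and $\mu_p$ are distinct modulo $\m$, so $M_\Lam\cong\tH/\h v$ is a direct summand of $\tH$. It is thus free over $\Lam[\Delta]$. As $\Delta$ fixes $\mathcal E$,
$$M_\Lam\cap\fH\mathcal E\subset M_\Lam^\Delta=\Big(\sum_{t\in\Delta}\dia t\Big)M_\Lam\subset\m M_\Lam.$$
Hence $M_\Lam/\m M_\Lam$ embeds in $M'/\m M'$, with codimension one.
\end{proof}

\subsection{}\label{end} We can now prove the main result.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $\m$ is not degenerate. By Proposition \ref{cusps},
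$$\gen(\tH^{(1)})=2^s+\gen(H^{(1)})-\dim K.$$
By Propositions \ref{upsilon} and \ref{kernel}, this equals $2^s+t_1$ if $\m$ is not exceptional, and $2^s+t_1+\delta_1$ if it is. For case (2) of Proposition \ref{kernel}, note that a functional kills $K$ exactly when its cocycle is trivial at $\ell$.

Let $\m$ be non-exceptional. Then $\tH^{(2)}=H^{(2)}$, and $v_1$ is an $\h$-linear combination of the $b(\tau)v_2$. Since $c(\sigma)b(\tau)=d(\sigma\tau)-d(\sigma)d(\tau)$ lies in $\m$, Lemma \ref{cyclic} and Nakayama's lemma give $H^{(2)}=\h v_2$. This module is faithful, so $\h v$ is a complement to $\tH^{(1)}$ in $\tH$. Hence $H^{(1)}\cong S_\Lam$ and $\tH^{(1)}\cong M_\Lam$. Part (1) follows from Lemma \ref{hasse}.

Let $\m$ be exceptional. Everything above then also applies with the indices $1$ and $2$ exchanged. So $\gen(H)=2+h_1^-+h_2^-$. Lemma \ref{cyclic} shows that $v\notin\m H$, which gives the formula for $\type(\h)=\gen(H/\h v)$. By Proposition \ref{kernel}, $v_i\notin\m\tH$ exactly when $\delta_i=1$. Therefore
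$$\type(\fH)=\gen(\tH/\h v)=2^{s+1}+t_1+t_2+\delta_1+\delta_2-\max(\delta_1,\delta_2),$$
which is part (2).

Finally, let $\m$ be degenerate. Then $Z_1=S$, and $h_1^-=0$ by Kummer theory. The first paragraph of the proof of Proposition \ref{upsilon} applies with $\fH\to k$ in place of $E$. Together with Lemma \ref{cyclic}, it embeds the dual of $H^{(1)}/\m H^{(1)}$ in $H^1_S(k(\omega))=0$. So $\h=0$. By \eqref{depths}, $\tH=\cC$ has rank one over $\Lam$. Thus $\fH=\Lam$, in agreement with (1).
\end{proof}

\section{Bounded denominators and Siegel units}

We still owe the proofs of Lemmas \ref{cyclic} and \ref{siegel}. Both rest on the arithmetic of $q$-expansions of modular functions, with which we begin.

\subsection{}\label{weier} Let $f\ne0$ be a modular function for $\Gamma_1(Np^r)$ with coefficients in a number field $L$, and let $\mathfrak l$ be a finite place of $L$. Then $f$ is a quotient of modular forms with bounded denominators, so it lies in $\Frac(\fO_{L,\mathfrak l}[[q]])$. Weierstrass preparation gives a unique factorization
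$$f=\text{constant}\cdot R\cdot\bu_{\mathfrak l}(f),\qquad\bu_{\mathfrak l}(f)\in1+q\fO_{L,\mathfrak l}[[q]],$$
with $R$ a quotient of distinguished polynomials.

The valuation at an irreducible distinguished polynomial restricts, on the function field, to an integer multiple of the order at a closed point. So if $p$ divides the divisor of $f$, then $R$ is a $p$-th power. If $f$ is a modular unit, then both $f$ and $1/f$ have bounded denominators, so $R$ is a power of $q$. In that case $d\log f$ has an integral $q$-expansion.

By Wohlfahrt's theorem \cite{wohl}, a congruence subgroup containing $-1$ and all conjugates of $\left(\begin{smallmatrix}1&n\\0&1\end{smallmatrix}\right)$ contains $\Gamma(n)$. We use it in the following form.
\begin{equation}\label{W}
\parbox{0.8\textwidth}{A homomorphism on $\Gamma_1(Np^r)$ that is trivial on a congruence subgroup and on all unipotent elements is trivial.}
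\end{equation}

\begin{thm}[Calegari--Dimitrov--Tang {\cite[Theorem 1.0.1]{cdt}}]\label{ubd}
A holomorphic modular form of integral weight for a finite index subgroup of $\mathrm{SL}_2(\Z)$, with $q$-expansion in $\Z[[q]]$, is modular for a congruence subgroup.
\end{thm}

\subsection{} The limit in the next proof is modeled on Coleman's construction of the Hodge--Tate map \cite{coleman}.

\begin{proof}[Proof of Lemma \ref{cyclic}]
Let $T$ be the $p$-adic Tate module of $J_1(Np)$. Let $T'\subset T$ be the sum of the non-ordinary part and of the submodule of the ordinary part given by Theorem \ref{ohta}(2). Then $T/T'$ is torsion-free and unramified at $p$. By Nakayama's lemma, it is enough to show that the $G$-conjugates of $T'$ span $T/pT$.

Let $W\subset T$ be the annihilator of $T'$ under the Weil pairing. Inertia at $p$ acts on $W$ by $\kappa$. Let $Q\in J_1(Np)[p]$ be a point all of whose conjugates lie in $W/pW$. We must show that $Q=0$. In this proof we compose functions with the Fricke involution before expanding them, so that Galois acts on the coefficients. Write $\bu$ for $\bu_{\mathfrak l}$ at the fixed place above $p$.

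For $x=(x_n)\in T$, choose divisors $D_n$ representing $x_n$, and functions $f_n$ with divisors $p^nD_n$. Up to constants, $f_{n+1}=f_ng_n^{p^n}$ for some functions $g_n$. On $1+q\fO_{\C_p}[[q]]$, the $p^n$-th powers tend to $1$ uniformly in each coefficient. So the coefficientwise limit
\begin{equation}\label{limit}
\bu(x)=\lim_n\bu(f_n)=\bu(f_1)\Big(\prod_{n\ge1}\bu(g_n)^{p^{n-1}}\Big)^p
\end{equation}
exists and does not depend on the choices. It is a continuous $G_p$-equivariant homomorphism in $x$. Each coefficient of $\log\bu(x)$ is therefore an equivariant $\Z_p$-linear map $T\to\C_p$. By Tate's theorem \cite{tate}, $\C_p$ has no nonzero element on which inertia acts by $\kappa$. Hence $\bu(x)=1$ for $x\in W$. For such $x$, \eqref{limit} shows that $\bu(f_1)^{1/p}$ has integral coefficients.

Now let $f$ have divisor $pD$, with $D$ representing $Q$. Applying the last paragraph to the conjugates of $Q$, we see that $\bu_{\mathfrak l}(f)^{1/p}$ is integral for every $\mathfrak l\mid p$. For $\mathfrak l\nmid p$ this is automatic. Choose a nonzero form $\Phi$ of level one, with integer coefficients, such that $f\Phi^p$ is holomorphic. Let $F$ be a $p$-th root of $f\Phi^p$, scaled to have leading coefficient $1$. It is a holomorphic form for $\Gamma_1(Np)$ with a character of order dividing $p$, and this character is trivial on unipotent elements.

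By section \ref{weier}, the coefficients of $F$ are bounded at every finite place. They are integral at almost all places, since those of $f\Phi^p$ are. The Galois conjugates of $F$ arise in the same way from the conjugates of $f$. So Theorem \ref{ubd} applies to an integer multiple of $\mathrm{Tr}_{L/\Q}(\alpha F)$, for each $\alpha\in L$. These traces span a space containing $F$, so $F$ is modular for a congruence subgroup. By \eqref{W} its character is trivial. Then $F/\Phi$ is a function with divisor $D$, and $Q=0$.
\end{proof}

\subsection{} For $(x,y)\in\Q^2\setminus\Z^2$ with $0\le x<1$, the Siegel unit is
$$g_{(x,y)}=q^{B_2(x)/2}\prod_{n\ge0}(1-q^{n+x}e^{2\pi iy})\prod_{n\ge1}(1-q^{n-x}e^{-2\pi iy}).$$
It is a modular unit for a congruence subgroup. We work modulo roots of unity. Then $g_w$ is defined for $w$ modulo $\Z^2$, we have $g_w\circ\gamma=g_{w\gamma}$ for $\gamma\in\mathrm{SL}_2(\Z)$, and $\prod_{nw'=w}g_{w'}=g_w$; see \cite{kl}.

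Let $\phi$ be a $\Lam_r$-valued Schwartz function on $\mathbb A_f^2$ with $\phi(0)=0$. Then
$$g(\phi)=\sum_{w\in\Q^2/n\Z^2}g_{w/n}\otimes\phi(w)$$
does not depend on the choice of a period $n$ of $\phi$. For a Schwartz function $F$ on $\mathbb A_f$ with period $n$, put
\begin{align*}
B(F)&=\frac n2\sum_{x\in\Q/n\Z}B_2(\{x/n\})F(x),\\
\cyc(F)&=\sum_{y\in\Q/n\Z}(1-e^{2\pi iy/n})\otimes F(y),
\end{align*}
the latter when $F(0)=0$. Note that $-B(F)$ is the value at $-1$ of the Dirichlet series with coefficients $F(x)$, $x\in\Q_{>0}$.

Let $\gamma\infty=u/w$, with $(u,w)$ the first column of $\gamma\in\mathrm{SL}_2(\Z)$, and put
\begin{equation}\label{FF}
F(x)=\int_{\mathbb A_f}\phi((x,y)\gamma^{-1})\,dy,\qquad F'(y)=\phi(-wy,uy).
\end{equation}
The product formula shows that $g(\phi)\circ\gamma$ has order $B(F)$ in $q$ and leading coefficient $\cyc(F')$.

\begin{proof}[Proof of Lemma \ref{siegel}]
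Let $\phi_i$ be $\eta_i$, regarded as a function on $\hat\Z$ of period $N_i$ and extended by zero. Let $\hat\phi_1$ be the Fourier transform of $\phi_1$. It is the $\hat\Z$-periodic function supported on $N_1^{-1}\hat\Z$ with
$$\hat\phi_1(y)=N_1^{-1}\sum_{m\bmod N_1}\eta_1(m)e^{-2\pi imy}\qquad(y\in N_1^{-1}\Z).$$
Take $\phi(x,y)=\phi_2(x)\hat\phi_1(y)$. This is a product of local functions, which are $\fO$-valued away from $p$. It satisfies $\phi(tx,ty)=\eta(t)\phi(x,y)$ for $t\in\hat\Z^\times$. The product formula gives
\begin{equation}\label{dlog}
d\log g(\phi)=\Big(\text{constant}-2\sum_{m,n\ge1}\eta_1(m)\,n\,\eta_2(n)q^{mn}\Big)\frac{dq}q.
\end{equation}
The series is the standard Eisenstein eigenform of weight two, level $N_1N_2=Np^r$ and character $\eta_1\eta_2$. Its eigenvalues, as $r$ varies, define $E$.

Let $\mathcal U$ be the group of units on $Y_r$ over $\Q^{ab}$, modulo constants. A combination of modular units is determined modulo constants by the residues of its $d\log$. Hence $g(\phi)$ defines an element of $\mathcal U\otimes\Lam_r[1/p]$ on which the Hecke operators act by $E$.

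\smallskip
{\em Step 1: the divisor of $g(\phi)$ on $X_r$ has coefficients in $\xi\Lam_r$.}
Let $\eta_\ell$ be the restriction of $\eta$ to $\Z_\ell^\times$, and put $\eta^{(\ell)}=\eta/\eta_\ell$. Put $F^0_\ell=1_{\Z_\ell}$ if $\ell\ne p$ and $\eta_\ell=1$, and $F^0_\ell=\eta_\ell1_{\Z_\ell^\times}$ otherwise. Then $-B(\prod_\ell F^0_\ell)$ is the image of $\cL$.

Let $\mathsf t$ be the operator $F_\ell(x)\mapsto F_\ell(x/\ell)$. Applying it to the factor at $\ell$ multiplies $B$ by $\ell\eta^{(\ell)}(\ell)$ and $\cyc$ by $\eta^{(\ell)}(\ell)$. For $\ell\ne p$, every $\fO$-valued $\eta_\ell$-equivariant Schwartz function on $\Q_\ell$ lies in $\fO[\mathsf t^{\pm1}]F_\ell^0$. So the factors of the function $F$ in \eqref{FF} have the form $R_\ell(\mathsf t)F^0_\ell$, with $R_\ell=1$ for $\ell\notin S$.

If $\ell\in U$ divides $N_1$, then $\int F_\ell=0$, since $\phi_{1,\ell}(0)=0$. Thus $R_\ell(\ell^{-1})=0$ and $1-\ell\mathsf t$ divides $R_\ell$. This contributes the factor $1-\ell^2\eta(\ell)$.

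Let $j$ be the depth of the cusp at $p$. Its width is $p^{r-j}$ times a $p$-adic unit. If $j\ge1$, then $p^{r-j}F_p$ is a $\Lam_r$-multiple of $F^0_p$. If $j=0$, then $p^rF_p=\nu1_{\Z_p}$, where $\nu$ is the sum of the $\eta_p(t)$ over $t\in(\Z/p^r)^\times$. In that case $(1-\mathsf t)p^rF_p=\nu F_p^0$, and $1-p\eta^{(p)}(p)$ is a unit. In both cases the width times $B(F)$ lies in $\xi\Lam_r$.

\smallskip
{\em Step 2: construction of $e_r$.}
The periods of $(2\pi i)^{-1}d\log g(\phi)$ define a homomorphism $\Gamma_1(Np^r)\to\Lam_r[1/p]$. It is $\Lam_r$-valued on a congruence subgroup, and on unipotent elements by Step 1. By \eqref{W} it is $\Lam_r$-valued. Since $\mathcal U$ is a direct summand of $H^1(Y_r,\Z)$, we get $g(\phi)\in\mathcal U\otimes\Lam_r$.

By Step 1, the period map modulo $\xi$ factors through $H_1(X_r,\fO)$. This defines an $E$-linear map $e_r$. Suppose that it is not surjective. Then $g(\phi)$ lies in $\mathcal U\otimes\mathfrak n$, where $\mathfrak n$ is the maximal ideal of $\Lam_r$. This is impossible, because $d\log$ is integral on $\mathcal U$ and the coefficient of $q$ in the series of \eqref{dlog} is $-2$.

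Complex conjugation acts on $Y_r(\C)$ by reflection in the imaginary axis. It exchanges $g_{(x,y)}$ with the complex conjugate of $g_{(x,-y)}$, and $\phi(x,-y)=\eta_1(-1)\phi(x,y)$. Hence $e_r\circ\cc=-\eta_1(-1)e_r$, so $e_r$ kills $H^{(1)}$. The units are defined over $\Q^{ab}$, so $e_r$ factors through a quotient of $H$ on which the action of $G$ is abelian. On that quotient $c(\sigma)=0$. This proves (1).

\smallskip
{\em Step 3: the leading coefficients.}
Taking leading coefficients of $g(\phi)$ defines a map $\lc$ from the cuspidal divisors of degree zero to the torsion-free group $(\Q^{ab})^\times\otimes\Lam_r$. An upper triangular rational matrix changes a leading coefficient only by a root of unity. So leading coefficients commute with the Hecke correspondences, and $\lc$ is $E$-linear. We claim that its image is $\Lam_rz_r$.

Put $F^1_\ell=\eta_\ell1_{\Z_\ell^\times}$ for $\ell\mid N_2$, and $F^1_\ell=F^0_\ell$ otherwise. Then $\cyc(\prod_\ell F^1_\ell)=z_r$. For $\ell\mid N_2$, the factor $F'_\ell$ in \eqref{FF} vanishes near $0$. It follows that $F'_\ell\in\fO[\mathsf t^{\pm1}]F^1_\ell$ for all $\ell\ne p$. Also $F'_p=\eta_p(-w)F^1_p$ if $p\nmid w$, and $F'_p=0$ if $p\mid w$. So all leading coefficients lie in $\Lam_rz_r$, and some are zero.

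To get a unit multiple of $z_r$, use weak approximation to choose the line through $(-w,u)$ close, at each $\ell\in S$, to the line through the following point.
\begin{itemize}
\item If $\ell\mid N_2$, take $(1,y)$ with $\hat\phi_{1,\ell}(y)$ a unit. Such a $y$ exists by Fourier inversion.
\item If $\ell\in\Sigma_J\setminus U$, take $(0,1)$. The coefficient that arises is a Gauss sum of $\ell$-power conductor, divided by a power of $\ell$.
\item If $\ell\in\Sigma_J\cap U$, take $(1,0)$. The coefficient is $1-\ell^{-1}$, a unit by \eqref{U}.
\end{itemize}
Each $F'_\ell$ is then a unit times $\mathsf t^nF^1_\ell$ for some $n$. This proves the claim.

Being $E$-linear, $\lc$ may be viewed as a map on $\cC_\eps$ with the same image. It kills $\cC_\eps^{(2)}$, since replacing $u$ by $-u$ multiplies $F'$ by $\eta_1(-1)$. Let $J'\ne J$, and let $\ell$ lie in just one of the two sets. For a suitable inertia element $\tau$ at $\ell$, the operator $a(\tau)$ acts on $\bc_{J'}$ by an element of $\fO$ different from $E(a(\tau))\in\fO$. So $\lc(\bc_{J'})=0$. By Proposition \ref{cusps}, $\lc(\bc_J)$ generates $\Lam_rz_r$. It is therefore a unit multiple of $z_r$.

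\smallskip
{\em Step 4: the extension class.}
Suppose that $f\in\mathcal U$ has divisor divisible by $p^n$. Then $f^{1/p^n}$ defines a $\mu_{p^n}$-torsor on $X_r$ over $\Q^{ab}$. Its fibre at a cusp is the Kummer torsor of the leading coefficient of $f$ there. Let $\alpha$ be a path between two cusps, and let $\sigma$ fix $\Q^{ab}$. The monodromy of the torsor on $(\sigma-1)\alpha$ is thus, up to a fixed sign, the value at $\sigma$ of the Kummer character of the ratio of the two leading coefficients.

Write the finite group $\Lam_r/\xi$ as a sum of cyclic groups, and apply this to the components of $g(\phi)$. For $\sigma$ fixing $\Q^{ab}$, we find that
$$e_r(c(\sigma)\tilde\bc)=e_r((\sigma-1)\tilde\bc)$$
is, up to sign, the Kummer character of $\lc(\bc_J)$ at $\sigma$. Since $\chi(\cc)=-1$, restriction to $\Q^{ab}$ is injective on $H^1(G,(\Lam_r/\xi)(\chi^{-1}))$. Property (2) now follows from Step 3.
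\end{proof}

\end{document}
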